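\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newenvironment{proof}
      {\medskip\noindent{\bf Proof:}\hspace{1mm}}
      {\hfill$\Box$\medskip}
\def\qed{\hfill$\Box$\medskip}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}

\title{Berge's conjecture for path partitions with one short path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berge's strong path partition conjecture from 1982 asserts that every $k$-optimal path partition of a digraph is orthogonal to some family of $k$ disjoint stable sets. Aharoni and Hartman proved this when all paths of the partition have at least $k$ vertices. We prove it, for every digraph and every $k$, when one path is allowed to have arbitrary length. This gives the conjecture for all optimal partitions with at most three paths, and a case of the dual conjecture of Aharoni, Hartman and Hoffman. We do not settle the general case.
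\end{abstract}

\section{Introduction}

Gallai and Milgram \cite{GaMi} showed that if a digraph is partitioned into as few directed paths as possible, then some stable set meets all of these paths. Fox and Sudakov \cite{FoSu} proved that the resulting bound on the number of paths is sharp in a very strong sense. The main open problem in the area is to extend the Gallai-Milgram theorem from one stable set to $k$ of them, as Greene and Kleitman \cite{GrKl} did for partially ordered sets.

All our digraphs are finite and loopless, opposite arcs are allowed, and paths and cycles are directed. The {\it $k$-norm} of a partition $\cP$ of the vertex set into paths is $\sum_{P \in \cP}\min(|P|,k)$, where $|P|$ is the number of vertices of $P$. A path partition of smallest $k$-norm is {\it $k$-optimal}. A family of $k$ disjoint, possibly empty, stable sets is {\it orthogonal} to $\cP$ if each $P \in \cP$ meets $\min(|P|,k)$ of them. In 1982, Berge \cite{Be} conjectured that every $k$-optimal path partition has such a family.

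The conjecture is known for acyclic digraphs (see \cite{AhHaHo}), for $k=2$ by work of Berger and Hartman \cite{BeHa}, and for digraphs whose longest path has at most $k+3$ vertices by work of Herskovics \cite{He}. Very recently, Lei, Shi and Yang \cite{LeShYa} proved the weaker conjecture of Linial that some $k$ stable sets cover at least as many vertices as the minimum $k$-norm. Their stable sets need not be orthogonal to a given partition. For arbitrary digraphs and arbitrary $k$, Aharoni and Hartman \cite{AhHa} proved Berge's conjecture when every path of $\cP$ has at least $k$ vertices. A shorter path imposes a constraint of a different kind, since none of its vertices may be left out of the stable sets. We show how to handle one such path, of any length, together with any number of long paths.

\begin{theorem}\label{main}
Let $\cP$ be a $k$-optimal path partition of a digraph. If at most one path of $\cP$ has fewer than $k$ vertices, then there are $k$ disjoint stable sets orthogonal to $\cP$.
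\end{theorem}

\begin{corollary}\label{three}
Berge's conjecture holds for every $k$-optimal path partition with at most three paths.
\end{corollary}

Aharoni, Hartman and Hoffman \cite{AhHaHo} made the following dual conjecture. If $m$ disjoint paths cover as many vertices of a digraph as possible, then there is a proper coloring in which each color class $C$ meets $\min(|C|,m)$ of the paths. This is known for acyclic digraphs \cite{AhHaHo}, and when $m$ is at least a third of the number of vertices \cite{LeShYa}. Theorem \ref{main} gives a case with no restriction on $m$.

\begin{corollary}\label{dual}
The conjecture of Aharoni, Hartman and Hoffman holds whenever the vertices missed by the $m$ paths induce a digraph with a Hamilton path.
\end{corollary}

We will obtain the stable sets from the dual of a minimum cost flow problem on an acyclic subdigraph. The use of flows here goes back to Frank \cite{Fr}, and Berger and Hartman \cite{BeHa2} applied them to Berge's conjecture. The main point of our proof is an extremal choice of the subdigraph.

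Fix a $k$-optimal path partition $\cP$ of a digraph $D$, and let $E$ be the set of arcs of its paths. Divide the paths of $\cP$ into {\it long} and {\it short} ones, so that long paths have at least $k$ vertices and short paths have at most $k$. A vertex is long or short according to the path containing it. To each vertex $v$ we associate two {\it nodes} $v^-$ and $v^+$, and we identify $u^+$ with $v^-$ whenever $uv$ is an arc of a long path. A long path with $t$ vertices thus has $t+1$ nodes, which are ordered along the path.

Let $A$ be a set of arcs of $D$ containing $E$. The {\it links} of $A$ are the following weighted ordered pairs of nodes:
\begin{itemize}
\item $(v^+,v^-)$ with weight $-1$, for each long vertex $v$;
\item $(v^-,v^+)$ with weight $1$, for each short vertex $v$;
\item $(u^+,v^-)$ with weight $0$, for each $uv \in A$ which is not an arc of a long path.
\end{itemize}
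A {\it labeling} for $A$ is a function $p$ from the nodes to $\{0,1,\ldots,k\}$ which is $0$ on the first node and $k$ on the last node of each long path, and which satisfies $p(y) \geq p(x)+w$ for each link $(x,y)$ of weight $w$. The link is {\it tight} if equality holds. A {\it source} is a node which has label $0$ or is the last node of a long path. A {\it support} of a node $x$ is a path of tight links from a source to $x$, possibly consisting of $x$ alone.

\begin{lemma}\label{flow}
If $A \supseteq E$ is acyclic, then there is a pointwise smallest labeling $p_A$ for $A$. With respect to $p_A$, every node has a support.
\end{lemma}
\begin{proof}
Form a network with two special vertices $a,b$ and two vertices $v',v''$ for each vertex $v$ of $D$. The arcs $v'v''$ have cost $-1$ and capacity $1$. The remaining arcs have infinite capacity. They are the arc $ba$ of cost $k$, and the arcs $av'$, $v''b$ for all $v$ and $u''v'$ for all $uv \in A$, of cost $0$.

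As $A$ is acyclic, an integral circulation corresponds to a family $\cQ$ of disjoint paths with arcs in $A$, and its cost is $k|\cQ|-|V(\cQ)|$. Adding the uncovered vertices to $\cQ$ as one-vertex paths gives a path partition whose $k$-norm is at most $|V(D)|$ plus this cost. For the family $\cL$ of long paths, $|V(D)|$ plus the cost equals the $k$-norm of $\cP$. So the circulation given by $\cL$ has minimum cost, and its residual network has no negative cycle.

It follows that there is an integer function $f$ with $f(a)=0$ such that $f(y) \geq f(x)-c$ for each residual arc $xy$ of cost $c$. In particular, $f(v') \geq 0$ and $f(v'') \leq f(b) \leq k$ for all $v$, and $f(v') \geq f(u'')$ for all $uv \in A$. Each of these is an equality if the corresponding arc carries flow. Moreover, $f(v'') \geq f(v')+1$ for short $v$, and $f(v') \geq f(v'')-1$ for long $v$. Hence $p(v^-)=f(v')$, $p(v^+)=f(v'')$ is well defined and is a labeling.

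The pointwise minimum of two labelings is a labeling, so $p_A$ exists. If some nodes had no support, then subtracting $1$ from all of their labels would give a smaller labeling.
\end{proof}

If $E \subseteq A \subseteq B$ and $B$ is acyclic, then $p_B$ is a labeling for $A$, and so $p_A \leq p_B$.

For acyclic $A \supseteq E$ we use $p=p_A$ to color some of the vertices. For $1 \leq i \leq k$, color $i$ is given to every short vertex $v$ with $p(v^+)=i$ and, on each long path, to the first vertex $v$ with $p(v^+) \geq i$. Every vertex $v$ of color $i$ satisfies
\begin{equation}\label{color}
p(v^-)=i-1 \quad \mbox{and} \quad p(v^+)=i.
\end{equation}
For long $v$ this follows from $p(v^-)<i \leq p(v^+) \leq p(v^-)+1$. For short $v$ it holds because $v^+$ is not a source and the only link entering $v^+$ is $(v^-,v^+)$. So no vertex gets two colors. Each long path receives each color exactly once. All short vertices are colored, and the colors strictly increase along each short path. It therefore suffices to find $A$ for which no arc of $D$ joins two vertices of the same color.

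Call a node of a long path {\it marked} by $A$ if it is the first or last node of the path, or if it equals $u^+$ or $v^-$ for some $uv \in A \setminus E$. We say that $A \supseteq E$ is {\it good} if it is acyclic and, along each long path, $p_A$ is nondecreasing on the marked nodes. For example, $E$ is good.

\begin{lemma}\label{good}
Every good set $A$ has the following properties. \\
(a) If a long vertex $v$ has color $i$, then on its path all nodes up to $v^-$ have label at most $i-1$, and all marked nodes from $v^+$ on have label at least $i$. \\
(b) If both ends of an arc $uv$ of $D$ have color $i$, then $A \cup \{uv\}$ is acyclic.
\end{lemma}
\begin{proof}
(a) Write $p=p_A$. The first assertion follows from the choice of $v$. For the second, note that the only link entering an unmarked node of a long path comes from the next node of that path. Since every node has a support, an unmarked node with positive label is followed by a node with larger label. Starting from $p(v^+)=i \geq 1$, we see that the first marked node from $v^+$ on has label at least $i$. As $A$ is good, so do all later marked nodes.

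(b) Call a vertex {\it high} if it is short and has color greater than $i$, or if it is long and comes after the vertex of color $i$ on its path. Let $xy \in A$, where $x=v$ or $x$ is high. We claim that $y$ is high. This is clear if $xy \in E$. Otherwise $x$ is short or $x^+$ is marked, and in both cases $p(x^+) \geq i$, by (\ref{color}) and (a). Then $p(y^-) \geq i$, which makes $y$ high, again by (\ref{color}) and (a). Since $u$ is not high, $A$ contains no path from $v$ to $u$.
\end{proof}

The set $A \cup \{uv\}$ in part (b) need not be good. We will discard some of its arcs so as to make it good, while keeping an improvement in the largest labels.

\medskip
\noindent
{\bf Proof of Theorem \ref{main}.}
Declare all paths with at least $k$ vertices to be long, so that there is at most one short path. For a good set $A$, let $n_j(A)$ be the number of nodes $x$ with $p_A(x) \geq j$. Choose a good set $A$ for which
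$$\big(n_k(A),n_{k-1}(A),\ldots,n_1(A)\big)$$
is lexicographically largest, and write $p=p_A$. Unless stated otherwise, labels, colors, tight links and supports refer to $A$ and $p$. Suppose for a contradiction that both ends of some arc $uv$ of $D$ have color $i$. Then $u$ and $v$ lie on different paths of $\cP$. By Lemma \ref{good}(b), the set $B=A \cup \{uv\}$ is acyclic. Put $q=p_B$, so that $q \geq p$.

We first determine $q$. Let $X$ be the set of nodes which can be reached from $v^-$ along tight links, including $v^-$ itself. For $x \in X$, summing the link inequalities for $q$ along such a path gives
\begin{equation}\label{raise}
q(x)-p(x) \geq q(v^-)-p(v^-) \geq q(u^+)-p(u^+)+1,
\end{equation}
where the second inequality uses $q(v^-) \geq q(u^+)$ and (\ref{color}). Hence $u^+ \notin X$ and $q \geq p+1_X$, where $1_X$ is the indicator function of $X$. No tight link leaves $X$, so $p+1_X$ satisfies the inequalities of all links of $A$. It takes the value $i$ at both $u^+$ and $v^-$, and it lies between $p$ and $q$. It is therefore a labeling for $B$, and we conclude that
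$$q=p+1_X.$$
In particular, $X$ contains no first or last node of a long path.

Let $h \geq i$ be the largest value of $q$ on $X$. Neither $u^+$ nor any node of label at least $h$ belongs to $X$. Choose a support for each of these nodes, and let $U$ be the set of nodes on the chosen supports. Since no tight link leaves $X$, the set $U$ is disjoint from $X$.

Next we define a path $W$ of tight links which starts at $v^-$. If $h=i$, let $W$ consist of $v^-$ alone. If $h>i$, take a path $T$ of tight links from $v^-$, which has label $i-1$, to a node of label $h-1 \geq i$. Along a tight link the label can increase only from $c-1$ to $c$, and only if the link is $(s^-,s^+)$ for a short vertex $s$ of color $c$. So $T$ contains a node of a short vertex. The first such node has the form $r^-$, and we let $W$ be the part of $T$ from $v^-$ to $r^-$. In both cases $W$ lies in $X$ and all its labels are at most $i-1$.

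When $h>i$, the assumption that there is only one short path has two consequences.
\begin{itemize}
\item[(i)] {\it Every node of $U$ has label at least $i$.} Indeed, at most one short vertex has color $i$, so at most one tight link goes from label $i-1$ to label $i$. The path $T$ uses this link, so its nodes lie in $X$. The chosen supports avoid $X$ and end at labels at least $i$. Hence they contain no smaller label.
\item[(ii)] {\it The short path has a subpath which starts at $r$, has consecutive colors, and ends at a vertex $s$ of color $h-1$.} Indeed, $p(r^+) \leq i \leq h-1$, and $T$ goes from $r^-$ to label $h-1$. So each of the colors $p(r^+),\ldots,h-1$ occurs on the short path, along which the colors strictly increase.
\end{itemize}

Let $A'$ consist of $E$, the arc $uv$, and the arcs of $A$ whose links are used by $W$ or by the chosen supports. Then $A' \subseteq B$, so $A'$ is acyclic and $p'=p_{A'}$ satisfies $p' \leq q$. The chosen supports start at sources and consist of links of $A'$, so $p' \geq p=q$ on $U$. It follows that $p'(v^-) \geq p'(u^+)=i=p(v^-)+1$, and then that $p' \geq p+1=q$ along $W$. Thus
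\begin{equation}\label{new}
p'=p \ \mbox{ on } U \qquad \mbox{and} \qquad p'=p+1 \ \mbox{ on } W.
\end{equation}

All nodes with $p \geq h$ lie in $U$, so $n_j(A') \geq n_j(A)$ for all $j \geq h$. There is also a node with $p=h-1$ and $p' \geq h$. If $h=i$, then $v^-$ is such a node. If $h>i$, then $s^+$ is one, because $p'(r^-)=p(r^-)+1$ and, by (ii), tight links of $E$ lead from $r^-$ to $s^+$. Hence $n_h(A')>n_h(A)$. To contradict the choice of $A$, it remains to show that $A'$ is good.

Suppose that $x$ and $y$ are marked by $A'$, that $x$ comes before $y$ on a long path, and that $p'(x)>p'(y)$. Then neither of them is the first or last node of the path, so each lies in $U$ or in $W$. Every node marked by $A'$ is marked by $A$ or is one of $u^+,v^-$. Since $A$ is good and $u,v$ lie on different paths, Lemma \ref{good}(a) shows that $p(x) \leq p(y)$. By (\ref{new}), this forces $x \in W$, $y \in U$ and
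$$p(y)=p(x) \leq i-1.$$
If $h>i$, this contradicts (i). If $h=i$, then $x=v^-$ and $y$ is a later node of the same path which is marked by $A$, and this contradicts Lemma \ref{good}(a). So $A'$ is good.

Therefore no arc of $D$ joins two vertices of the same color, and the $k$ color classes are the required stable sets. \qed

\noindent
{\bf Proof of Corollary \ref{three}.}
By Theorem \ref{main} we may assume that two paths have fewer than $k$ vertices, so that there is at most one long path. This case needs only a variant of the usual proof of the Gallai-Roy theorem. Choose a maximal acyclic set of arcs between short vertices which contains the arcs of the short paths. Add the arcs of the long path, if there is one, and all arcs from long to short vertices. The result is acyclic. Extend it to a maximal acyclic set $A$ of arcs of $D$, and let $p=p_A$.

Give each short vertex $s$ the color $p(s^+)$. This time, give color $i$ to the {\it last} vertex $v$ of the long path with $p(v^-)<i$. Then (\ref{color}) still holds, and all nodes from $v^+$ on have label at least $i$. Again each $P \in \cP$ receives $\min(|P|,k)$ colors.

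Two adjacent short vertices are joined by a path of $A$ consisting of short vertices, so their colors differ. Now let a short vertex $s$ be adjacent to the long vertex $v$ of color $i$. If $sv \in A$, then $p(s^+) \leq p(v^-)<i$. Otherwise $A$ contains a path from $v$ to $s$, either because $vs$ is an arc or by the maximality of $A$. As $A$ is acyclic, the last long vertex $w$ of this path does not precede $v$ on the long path. So $p(s^+)>p(s^-) \geq p(w^+) \geq i$. In both cases $s$ does not have color $i$. \qed

\noindent
{\bf Proof of Corollary \ref{dual}.}
We use a version of the reduction in \cite{LeShYa}. Let $D$ have $n$ vertices, and let the disjoint paths $Q_1,\ldots,Q_m$ cover the largest possible number $\lambda$ of them. We may assume that $\lambda<n$, since otherwise every vertex can be given its own color. Let $R$ be a Hamilton path on the uncovered vertices. Add to $D$ new disjoint paths $F_1,\ldots,F_m$, each with $n$ vertices, and all arcs from the new vertices to $V(D)$. The resulting digraph has $N=(m+1)n$ vertices, and its path partition $\cP=\{F_1Q_1,\ldots,F_mQ_m,R\}$ has $n$-norm $N-\lambda$.

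The $n$-norm of any path partition is $N-\sum(|P|-n)$, where the sum is over its paths with more than $n$ vertices. These paths are disjoint, so there are at most $m$ of them. Each consists of at most $n$ new vertices followed by a path of $D$. Hence the sum is at most $\lambda$, and $\cP$ is $n$-optimal.

Theorem \ref{main} gives $n$ disjoint stable sets which cover $R$ and each of which meets all the paths $F_jQ_j$. A stable set which meets $V(D)$ is contained in $V(D)$, so each such set in our family meets all of $Q_1,\ldots,Q_m$. Take these sets as color classes, and give every other vertex of $D$ its own color. Each of these other vertices lies on some $Q_j$, so the coloring is as required. \qed

\noindent
{\bf Remark.}\,
If we delete the vertices of some paths of a $k$-optimal partition, then the other paths form a $k$-optimal partition of what remains. So Theorem \ref{main} says something about every $k$-optimal partition of every digraph: there are $k$ disjoint stable sets which are orthogonal to all of its paths with at least $k$ vertices and to any one further prescribed path. We were not able to treat all short paths at once, which is what Berge's conjecture asks for. Lemmas \ref{flow} and \ref{good} hold for any number of short paths, and the hypothesis of Theorem \ref{main} is used only in (i) and (ii). With two short paths, a support can drop below label $i$ and return through a vertex whose nodes are not in $X$, and our proof that $A'$ is good no longer applies.

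\end{document}
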